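\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\vn}{\mathrm{VN}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ahg}{A_{\hh}(G)}
\newcommand{\ev}{\vn_{\eh}(G)}

\begin{document}

\title[Idempotents and homomorphisms]
{Idempotents and homomorphisms for Haagerup tensor products of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Cohen's idempotent and homomorphism theorems to Haagerup tensor
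products. For locally compact groups $G_1,\dots,G_n$, we show that the
idempotents of $B(G_1)\otimes_{\eh}\cdots\otimes_{\eh}B(G_n)$ are the
characteristic functions of the sets
$E^{\sharp}=\{(s_1,\dots,s_n) : s_1\cdots s_n\in E\}$, where $E$ belongs to the
open coset ring of the free product $G_1*\cdots*G_n$. The number of cosets
required depends only on the norm. If the groups $G_i$ are discrete and $G$ is
an amenable locally compact group, we prove that the completely bounded
homomorphisms from $A(G)$ into this algebra are exactly those induced by
piecewise affine maps from the free product into $G$. As consequences, we
determine the idempotent bimeasures on locally compact abelian groups, the
idempotent multipliers of $A(G)\otimes_{\hh}A(G)$ for amenable $G$ and, when $G$
is also discrete, the completely complemented weak* closed submodules of the
space of completely bounded weak* continuous $\vn(G)'$-bimodule maps.
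\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s_intro}

Much of the structure theory of Fourier algebras rests on two theorems of
P. J. Cohen \cite{cohen1, cohen2}, which recover cosets and affine maps from the
mere finiteness of a norm. In their non-commutative forms, they state that the
idempotents of the Fourier--Stieltjes algebra $B(G)$ come from the open coset
ring of $G$ (B. Host \cite{host}), and that, for amenable $G$, the completely
bounded homomorphisms from $A(G)$ into $B(H)$ come from piecewise affine maps
(M. Ilie and N. Spronk \cite{is}). The operator theoretic counterpart of the
first theorem, a question of A. Katavolos and V. I. Paulsen \cite{kp}, was
recently settled by C. Beke, M. K. Goh, H. Hatami, S. Jaffe and D. Naylor
\cite{bghjn}: an idempotent Schur multiplier is a finite signed sum of
contractive ones.

M. Alaghmandan, I. G. Todorov and L. Turowska \cite{att} proposed the algebra
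$\ahg=A(G)\otimes_{\hh}A(G)$ as the setting for the harmonic analysis of
completely bounded $\vn(G)'$-bimodule maps, and began the study of its
multipliers. Their results revolve around one set and one homomorphism: the
antidiagonal $\{(s,s^{-1}):s\in G\}$, and the map of M. Daws \cite{daws} which
sends $u\in A(G)$ to the function $(s,t)\mapsto u(st)$. For discrete $G$, the
characteristic function of the antidiagonal is an idempotent multiplier. One is
thus led to ask for all the idempotents, and for all the homomorphisms that
could transfer information from one variable to several. For abelian groups,
these are questions about the bimeasure algebras of C. C. Graham and
B. M. Schreiber \cite{gs}, and we know of no earlier answer even in that case.
The coset ring of $G\times G$ is far too small to provide one, since the graph
of an arbitrary permutation of a discrete group gives an idempotent of norm one.

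We show that both of Cohen's theorems hold, in any number of variables, once the
direct product is replaced by the free product. An integer-valued element of
$B(G_1)\otimes_{\eh}\cdots\otimes_{\eh}B(G_n)$ of norm at most $\gamma$ has the
form $f(s_1\cdots s_n)$, where $f$ is a signed sum of at most $L(\gamma)$
characteristic functions of open cosets in $G_1*\cdots*G_n$; the bound depends
neither on the groups nor on $n$ (Theorem \ref{th_idem}). If the $G_i$ are
discrete and $G$ is amenable, every completely bounded homomorphism from $A(G)$
into this algebra has the form $u\mapsto u(\alpha(s_1\cdots s_n))$, where
$\alpha$ is a piecewise affine map on the free product (Theorem \ref{th_hom}).
Both results are deduced from statements about contractive representations of
free products of groups and free monoids. The first of these,
Theorem \ref{th_monoid}, contains the Cohen--Host theorem, the affirmative answer
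to the question of Katavolos and Paulsen, and H. Helson's semi-idempotent
theorem \cite{helson}, and it extends the last of them to free groups.

The closest earlier work is \cite{bghjn}, together with its equivariant version
due to Carenini, which gives a new proof of the Cohen--Host theorem (we rely on
the account of it in \cite{bghjn}). As in those papers, and following
B. Green and T. Sanders \cite{grs}, we work with almost integer-valued functions
and lower their norms by splitting off an average; Lemma \ref{l_dich} is a
Ramsey-theoretic variant of the key lemma of \cite{bghjn}. The main additional
ingredients are Lemma \ref{l_merge}, which controls the pieces along words of
arbitrary length, and a device for removing finite stabilisers in the
homomorphism theorem. Our bound $L(\gamma)$ is an iterated exponential, and in
the cases treated in \cite{bghjn} it is much weaker than the bound
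$2^{O(\gamma^4)}$ obtained there. We do not treat the homomorphism problem for
non-discrete groups $G_i$.

The plan of the paper is the following. Section \ref{s_prel} fixes terminology
and explains the passage from Haagerup tensor products to monoids. In
Section \ref{s_atoms} we split integer-valued coefficients into indecomposable
pieces and study how translations move them. The idempotent theorem is proved in
Section \ref{s_idem}, where we also describe the idempotent bimeasures.
Section \ref{s_hom} contains the homomorphism theorem and a description of the
unimodular Schur multipliers with bounded powers. In Section \ref{s_ideals} we
return to $\ahg$, and apply our results to its multipliers, to its ideals with
bounded approximate identities, and to complemented spaces of bimodule maps.
Along the way we answer \cite[Question 3.7]{att}.

\section{Preliminaries}\label{s_prel}

We refer to \cite{eymard} for the algebras $A(G)$, $B(G)$, $C^*(G)$ and $\vn(G)$
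of a locally compact group $G$, and to \cite{er_book, er} for operator spaces and
their tensor products. The left regular representation is denoted by $\lambda$,
and the characteristic function of a set $E$ by $\chi_E$.

For a tuple $\bG=(G_1,\dots,G_n)$ of locally compact groups, set
$$C^*_{\hh}(\bG)=C^*(G_1)\otimes_{\hh}\cdots\otimes_{\hh}C^*(G_n)$$
and
$$B_{\eh}(\bG)=C^*_{\hh}(\bG)^*=B(G_1)\otimes_{\eh}\cdots\otimes_{\eh}B(G_n).$$
By the representation theorem for multilinear maps
\cite[Section 9.4]{er_book}, a completely bounded map $\Psi$ from
$C^*_{\hh}(\bG)$ into the operators on a Hilbert space has the form
\begin{equation}\label{eq_cs}
\Psi(a_1\otimes\cdots\otimes a_n)=V_0\pi_1(a_1)V_1\cdots V_{n-1}\pi_n(a_n)V_n,
\end{equation}
where $\pi_i$ is a continuous unitary representation of $G_i$ on a Hilbert space
$\cl H_i$, the operators $V_1,\dots,V_{n-1}$ are contractions, and
$\|V_0\|\|V_n\|\leq\|\Psi\|_{\cb}$. For $\bs=(s_1,\dots,s_n)$, write
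\begin{equation}\label{eq_W}
W(\bs)=\pi_1(s_1)V_1\cdots V_{n-1}\pi_n(s_n).
\end{equation}
Then $B_{\eh}(\bG)$ is the algebra, under pointwise operations, of all functions
$w(\bs)=(W(\bs)\xi,\eta)$, and $\|w\|$ is the least possible value of
$\|\xi\|\|\eta\|$.

Let $(G_i)_{i\in I}$ be a family of topological groups and $\Sigma$ be a set;
either may be empty. Throughout, $\Gamma$ denotes the free product of the groups
$G_i$ and the free group on $\Sigma$, and $S$ denotes the submonoid of $\Gamma$
generated by the $G_i$ and $\Sigma$. Thus $S$ is the free product of the $G_i$
and the free monoid on $\Sigma$. The elements of $\Sigma$ and of the groups $G_i$
are called \emph{letters}. A \emph{word} is a finite sequence $(x_1,\dots,x_r)$
of letters, and its \emph{product} is $x_r\cdots x_1$.

An action of $\Gamma$ on a set $\Omega$ is \emph{continuous} if every point has
an open stabiliser in each $G_i$. An \emph{open coset} is a non-empty set of the
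form $\{s\in\Gamma : s\omega=\omega'\}$, where $\omega,\omega'\in\Omega$ and the
action is continuous. If the $G_i$ are discrete, these are all the cosets of
subgroups of $\Gamma$. The \emph{open coset ring} is the Boolean algebra
generated by the open cosets. A non-empty intersection of two open cosets is an
open coset. Hence the characteristic function of a member of the ring is an
integer combination of those of open cosets. Conversely, the level sets of such
a combination belong to the ring.

Suppose that the $G_i$ are discrete and that $G$ is a group. A map
$\beta:C\to G$, where $C\subseteq\Gamma$, is \emph{affine} if its graph
$\{(\beta(s),s):s\in C\}$ is a coset in $G\times\Gamma$; in this case $C$ is a
coset. A map $\alpha:E\to G$ is \emph{piecewise affine} if $E$ is a finite
disjoint union of members of the coset ring, on each of which $\alpha$ is the
restriction of an affine map.

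A \emph{coefficient of size at most $\gamma$} of a monoid $T$ is a function
$s\mapsto(\pi(s)\xi,\eta)$, where $\pi$ is a unital representation of $T$ by
contractions on a Hilbert space and $\|\xi\|\|\eta\|\leq\gamma$. Note that $\pi$
is unitary on invertible elements. A coefficient of $S$ is called
\emph{continuous} if $\pi$ can be chosen strongly continuous on each $G_i$.

\begin{lemma}\label{l_dil}
Let $G$ be a group. Every coefficient of $G\times S$ arises from a
representation by isometries, with vectors of the same norms. Strong continuity
on the groups $G_i$ can be preserved.
\end{lemma}
\begin{proof}
Let $\pi$ act on $\cl H$. On $\cl H\oplus\cl H\oplus\cdots$, let $G$ and the
$G_i$ act diagonally, and let $x\in\Sigma$ act by
$$(h_0,h_1,\dots)\mapsto
\big(\pi(x)h_0,\ (I-\pi(x)^*\pi(x))^{1/2}h_0,\ h_1,\ \dots\big).$$
This is an isometry commuting with the action of $G$. We obtain a representation
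of $G\times S$ which acts on the initial coordinate through $\pi$.
\end{proof}

For $\bG=(G_1,\dots,G_n)$, let $\Gamma_{\bG}=G_1*\cdots*G_n$. Extending the
notation of \cite{att}, for $E\subseteq\Gamma_{\bG}$ we set
$$E^{\sharp}=\{\bs\in G_1\times\cdots\times G_n : s_1\cdots s_n\in E\}.$$

\begin{lemma}\label{l_code}
Let $W$ be as in (\ref{eq_W}), and form $\Gamma$ and $S$ from $G_1,\dots,G_n$
and a singleton $\Sigma=\{x\}$. There exist a map $j:\Gamma_{\bG}\to\Gamma$ and
a contractive representation $\pi$ of $S$ on $\cl H_1\oplus\cdots\oplus\cl H_n$,
strongly continuous on each $G_i$, such that

(i) \ for every $s\in S$, the corner $P_{\cl H_1}\pi(s)|_{\cl H_n}$ is either
zero or a value of $W$, and it equals $W(\bs)$ if $s=j(s_1\cdots s_n)$;

(ii) non-empty preimages under $j$ of open cosets are open cosets and, for
discrete groups, composition with $j$ preserves piecewise affine maps.
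\end{lemma}
\begin{proof}
Let $G_i$ act by $\pi_i$ on $\cl H_i$ and trivially on the other summands. Let
$\pi(x)$ vanish on $\cl H_1$ and map $\cl H_{i+1}$ into $\cl H_i$ by $V_i$. The
corner vanishes unless $x$ occurs exactly $n-1$ times in $s$, in which case it is
a value of $W$. Let $\iota:\Gamma_{\bG}\to\Gamma$ be the homomorphism with
$\iota(g)=x^{i-1}gx^{1-i}$ for $g\in G_i$, and set $j(s)=\iota(s)x^{n-1}$. Then
$j(s_1\cdots s_n)=s_1xs_2\cdots xs_n$, which gives (i). Statement (ii) holds
because $j$ is a translate of the homomorphism $\iota$, and $\iota$ pulls
continuous actions back to continuous actions.
\end{proof}

We will use two facts about an amenable locally compact group $G$. By Leptin's
theorem, $A(G)$ has a contractive approximate identity of compactly supported
functions; it converges to $1$ uniformly on compact sets. By Ruan's theorem
\cite{ruan}, $A(G)$ has a \emph{bounded approximate diagonal}, that is, a bounded
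net $(d_{\iota})$ in $A(G)\hat\otimes A(G)=A(G\times G)$ such that
$\|(c\otimes1-1\otimes c)d_{\iota}\|\to0$ for all $c\in A(G)$, and whose
restrictions to the diagonal form an approximate identity of $A(G)$. Such a net
converges pointwise to the characteristic function of the diagonal.

\section{Atoms of integer-valued coefficients}\label{s_atoms}

In this section $T$ is an arbitrary monoid with identity $e$, $\pi$ is a
representation of $T$ by isometries on $\cl H$, and $\eta\in\cl H$ has norm at
most one. We write $\langle u,v\rangle=\mathrm{Re}\,(u,v)$ and
$\widehat u(s)=\langle\pi(s)u,\eta\rangle$, so that
$\|\widehat u\|_{\infty}\leq\|u\|$. The monoid acts on functions on $T$ by
$(xf)(s)=f(sx)$, and $x\widehat u=\widehat{\pi(x)u}$.

Fix an integer $K\geq1$, and set
$$\epsilon_k=\frac{3^{-k}}{10},\qquad \ell=2^K,\qquad D=16(K+1),\qquad
N=(K+1)\epsilon_K^{-2}.$$
Note that $N>(\ell+1)D$ and $(K+1)/N\leq1/900$. All constants in this section
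depend on $K$ alone.

For $0\leq k\leq K$, let $\cl F_k$ be the set of all $f:T\to\bb Z$ for which
there exists $u\in\cl H$ with
$$\|u\|^2\leq k/4\quad\mbox{and}\quad\|f-\widehat u\|_{\infty}\leq\epsilon_k.$$
We call $u$ a \emph{representative} of $f$. Each $\cl F_k$ is $T$-invariant and
contains $0$, and $\cl F_0=\{0\}$. For $1\leq k\leq K$, an \emph{atom of level
$k$} is an element of $\cl F_k\setminus(\cl F_{k-1}+\cl F_{k-1})$. The level is
regarded as part of the atom, and $Z$ denotes the set of all atoms. Atoms are an
approximate analogue of the indecomposable vectors of a lattice \cite{kneser}.

A \emph{decomposition} of a function $f$ is an expression $f=z^1+\cdots+z^m$,
where $0\leq m\leq\ell$, the $z^l$ are atoms, and no non-empty subsum is zero. By
induction, every $f\in\cl F_k$ is a sum of at most $2^k$ atoms of level at most
$k$; if $f$ is not an atom of level $k$, all of them can be taken of level less
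than $k$. Deleting the subsums that vanish, we obtain a decomposition with the
same property.

A sequence $u_0,\dots,u_N$ in $\cl H$ is \emph{homogeneous} if there exists
$c\in[-K/4,K/4]$ such that $|\langle u_i,u_j\rangle-c|\leq1/N$ whenever
$i\neq j$. Divide $[-K/4,K/4]$ into intervals of length at most $1/N$, and colour
a pair of vectors by the interval containing their inner product. Ramsey's
theorem then gives a number $R$ with the following property:

\medskip

\noindent (R) \emph{From any $R$ tuples of a common length at most $\ell+1$,
whose entries are vectors of square norm at most $K/4$, one can select $N+1$ so
that each coordinate forms a homogeneous sequence.}

\medskip

A sequence of functions $f_0,\dots,f_N$ is called \emph{sparse} if, for each
$s\in T$, there are at most $D$ indices $i\geq1$ with $f_i(s)\neq0$.

\begin{lemma}\label{l_dich}
Let $f_0,\dots,f_N\in\cl F_k$ have a homogeneous sequence of representatives,
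and suppose that $f_0$ is an atom of level $k$. Then the sequence $(f_i)$ is
either constant or sparse.
\end{lemma}
\begin{proof}
Let $u_0,\dots,u_N$ and $c$ be as above, and set $v=\frac1N\sum_{i=1}^Nu_i$. If
$a_1,\dots,a_N$ are real numbers with sum zero, then
$$\Big\|\sum_{i=1}^N a_iu_i\Big\|^2
=\sum_{i,j=1}^Na_ia_j(\langle u_i,u_j\rangle-c)\leq(K+1)\sum_{i=1}^Na_i^2.$$
Fix $s\in T$ and take $a_i=\widehat u_i(s)-\widehat v(s)$. Then
$\sum a_i^2=\sum a_i\widehat u_i(s)\leq\|\sum a_iu_i\|$, and so
$\sum a_i^2\leq K+1$. Hence $|a_i|\leq1/4$ for all but at most $D$ indices. For
these indices $|f_i(s)-\widehat v(s)|<1/2$, so the integers $f_i(s)$ have a common
value $g(s)$. The smallest $|a_i|$ is at most $((K+1)/N)^{1/2}=\epsilon_K$.
Therefore
\begin{equation}\label{eq_err}
\|g-\widehat v\|_{\infty}\leq2\epsilon_k\leq\epsilon_{k-1},\qquad
\|(f_0-g)-(\widehat u_0-\widehat v)\|_{\infty}\leq3\epsilon_k=\epsilon_{k-1}.
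\end{equation}
If $g=0$, the sequence is sparse. Suppose that $g\neq0$; then $\|v\|\geq9/10$.

Both $\|v\|^2$ and $\langle u_0,v\rangle$ lie within $1/900$ of $c$. Thus
$$\|v\|^2+\|u_0-v\|^2=\|u_0\|^2-2\langle u_0-v,v\rangle
\leq\frac k4+\frac1{100}.$$
If $g\neq f_0$, then also $\|u_0-v\|\geq9/10$, and both terms on the left are at
most $(k-1)/4$. By (\ref{eq_err}), $g$ and $f_0-g$ then belong to $\cl F_{k-1}$,
which is impossible since $f_0$ is an atom. Hence $g=f_0$.

Finally, suppose that $f_i\neq f_0$ for some $i$. Then $\|u_i-u_0\|\geq9/10$, so
$\langle u_i,u_0\rangle\leq k/4-2/5$, and consequently
$\|v\|^2\leq k/4-2/5+2/900\leq(k-1)/4$. This gives $f_0=g\in\cl F_{k-1}$, which is
again impossible.
\end{proof}

For $s\in T$, let $Z(s)=\{z\in Z : z(s)\neq0\}$.

\begin{lemma}\label{l_few}
Each set $Z(s)$ has at most $KR$ elements. Up to the order of the terms, a
function has at most $(KR)^{\ell}$ decompositions.
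\end{lemma}
\begin{proof}
If $Z(s)$ contained $R$ atoms of the same level, (R) would give $N+1$ of them
with homogeneous representatives. They form a sequence which is neither constant
nor sparse, contrary to Lemma \ref{l_dich}.

The function $0$ has only the empty decomposition. If $f(s)\neq0$, every
decomposition of $f$ has a term in $Z(s)$. Removing this term, we see by
induction that at most $(KR)^m$ decompositions of $f$ have at most $m$ terms.
\end{proof}

We make $Z$ into a directed graph whose edges are labelled by elements of $T$.
Let $x\in T$ and let $z$ be an atom of level $k$. If $xz$ is an atom of level
$k$, the only $x$-edge leaving $z$ is $z\to xz$, and we call it
\emph{horizontal}. Otherwise, we draw a \emph{descending} $x$-edge $z\to y$ for
each atom $y$ that occurs in some decomposition of $xz$ into atoms of level less
than $k$. In either case,
\begin{equation}\label{eq_step}
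xz=\sum_{y} m_x(z,y)\,y,
\end{equation}
where the sum is over the $x$-edges $z\to y$, the integers $m_x(z,y)$ lie between
$0$ and $\ell$, and $m_x(z,y)=1$ for horizontal edges. We fix one such expression
for each $x$ and $z$.

An invertible element $g$ of $T$ permutes the atoms of each level. Hence the
$g$-edges are precisely the horizontal edges $z\to gz$. If $g$ commutes with $x$,
it maps $x$-edges to $x$-edges of the same kind.

A \emph{path along} $(x_1,\dots,x_r)$ is a sequence $(y_0,\dots,y_r)$ in which
$y_{t-1}\to y_t$ is an $x_t$-edge for every $t$. The next lemma is the heart of
the argument: a horizontal path, however long, is joined by only boundedly many
other edges. Ramsey's theorem plays a similar role in C. J. Ash's work on finite
semigroups with commuting idempotents \cite{ash}.

\begin{lemma}\label{l_merge}
Let $x_0,\dots,x_r\in T$, and let $(y_0,\dots,y_r)$ be a path along
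$(x_1,\dots,x_r)$ all of whose edges are horizontal. There are fewer than
$\ell K^{\ell+1}R$ pairs $(t,z)$ such that $0\leq t\leq r$, $z\to y_t$ is an
$x_t$-edge, and $z\neq y_{t-1}$ in case $t\geq1$.
\end{lemma}
\begin{proof}
For each such pair, choose a decomposition $x_tz=z^1+\cdots+z^m$ with $z^1=y_t$;
for a horizontal edge, take $m=1$. Choose representatives $u$ of $z$ and $u^l$ of
$z^l$, and attach to the pair the tuple obtained by applying
$\pi(x_r\cdots x_{t+1})$ to each of the vectors $\pi(x_t)u,u^1,\dots,u^m$.

Suppose that the bound fails. By the pigeonhole principle and (R), there exist
distinct pairs $(t_i,z_i)$, $i=0,\dots,N$, such that the number $m$, the level
$k$ of $z_i$ and the levels of $z_i^1,\dots,z_i^m$ do not depend on $i$, and such
that every coordinate of the attached tuples is homogeneous. Number the pairs so
that $t_0$ is the largest of the $t_i$, and set
$$f_i=x_{t_0-1}\cdots x_{t_i}z_i,\qquad f_i^l=x_{t_0}\cdots x_{t_i+1}z_i^l,$$
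where both products are empty if $t_i=t_0$. Then
\begin{equation}\label{eq_sum}
x_{t_0}f_i=f_i^1+\cdots+f_i^m,\qquad i=0,\dots,N.
\end{equation}
The corresponding translates of the chosen vectors are representatives of these
functions. Since $\pi$ is isometric, they have the same inner products as the
entries of the attached tuples. Moreover, $f_0=z_0$ and $f_0^l=z_0^l$ are atoms.
By Lemma \ref{l_dich}, each of the sequences $(f_i)_i$ and $(f_i^l)_i$ is constant
or sparse.

Let $\Lambda$ be the set of all $l$ for which $(f_i^l)_i$ is constant. Since
$f_i^1=y_{t_0}$ for all $i$, we have $1\in\Lambda$. The subsum
$h=\sum_{l\in\Lambda}z_0^l$ is therefore non-zero; choose $s$ with $h(s)\neq0$.
By (\ref{eq_sum}), $f_i(sx_{t_0})=h(s)$ for at least $N-\ell D>D$ indices
$i\geq1$. Thus $(f_i)_i$ is not sparse, and so $f_1=z_0$.

If $t_1=t_0$, this means that $z_1=z_0$, whereas the pairs are distinct. So
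$t_1<t_0$. If the edge $z_1\to y_{t_1}$ is horizontal, then the path has level
$k$ and $z_0=f_1=y_{t_0-1}$, which was excluded. If it is descending, then
$x_{t_1}z_1$ belongs to the $T$-invariant set $\cl F_{k-1}+\cl F_{k-1}$. Hence so
does $z_0=f_1$, contradicting the fact that $z_0$ is an atom.
\end{proof}

Call an $x$-edge \emph{critical} if it is descending, or if another $x$-edge has
the same terminal vertex. A non-critical $x$-edge is the only $x$-edge leaving
its initial vertex and the only one entering its terminal vertex. Edges labelled
by invertible elements are never critical.

\begin{proposition}\label{p_graph}
There exists a number $d$, depending only on $K$, such that

(i) \ \ $|Z(e)|\leq d$;

(ii) \ for each $x\in T$, at most $d$ $x$-edges leave, and at most $d$ $x$-edges
enter, any given atom;

(iii) every path has at most $d$ critical edges;

(iv) \ at most $d^d$ paths along a given sequence end at a given atom.
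\end{proposition}
\begin{proof}
Lemma \ref{l_few} gives (i) and the first half of (ii), and Lemma \ref{l_merge}
with $r=0$ gives the second half. A path has fewer than $K$ descending edges,
which divide it into at most $K$ horizontal paths. Applying Lemma \ref{l_merge}
to each of these yields (iii). When a path is traced backwards from its end,
there is a choice only at its critical edges, so (iv) follows from (ii) and
(iii).
\end{proof}

\section{The idempotent theorem}\label{s_idem}

We now use the freeness of $S$ to replace graphs by permutations. The partial
injections in the next proof are infinite-state versions of reversible automata
\cite{pin}. The auxiliary group $G$ will be trivial in this section, and is
included for use in Section \ref{s_hom}.

A \emph{$G$-graph of degree at most $d$} consists of the following data:
\begin{itemize}
\item a set $X$ with a free action of $G$, and actions of the groups $G_i$ which
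commute with that of $G$ and have open stabilisers;
\item for each $x\in\Sigma$, a $G$-invariant subset of $X\times X$, whose elements
are called $x$-edges, such that at most $d$ of them leave, and at most $d$ enter,
any vertex;
\item a $G$-invariant set of edges, called critical, such that a non-critical
$x$-edge has neither the same initial nor the same terminal vertex as another
$x$-edge.
\end{itemize}
For $h\in G_i$, the $h$-edges are the pairs $z\to hz$, and they are non-critical.

A colouring of the critical edges is \emph{proper} if it is $G$-invariant and
distinct $x$-edges with the same initial, or the same terminal, vertex have
distinct colours. There is a proper colouring with $d^2$ colours. Indeed, at one
vertex of each $G$-orbit, number the outgoing and the incoming $x$-edges.
Transport these numberings by the free action of $G$, and colour each edge by its
two numbers. The \emph{type} of a path is the sequence of colours of its critical
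edges.

\begin{lemma}\label{l_perm}
Let $X$ be a properly coloured $G$-graph, $z,z'\in X$, and
$\kappa=(\kappa_1,\dots,\kappa_b)$ be a sequence of colours. There exist an
action of $G\times\Gamma$ on a set $\Omega$, free for $G$ and continuous for
$\Gamma$, and points $\omega,\omega'\in\Omega$, with the following property. For
each $g\in G$ and each word with product $s$, we have $(g,s)\omega=\omega'$ if
and only if there is a path of type $\kappa$ along this word from $z$ to
$g^{-1}z'$. Such a path is unique.
\end{lemma}
\begin{proof}
Let $\Omega_0=X\times\{0,\dots,b\}$. For $x\in\Sigma$, define a partial map $p_x$
on $\Omega_0$ by letting $p_x(y,c)=(y',c)$ if $y\to y'$ is a non-critical
$x$-edge, and $p_x(y,c)=(y',c+1)$ if $c<b$ and $y\to y'$ is a critical $x$-edge of
colour $\kappa_{c+1}$. The condition on non-critical edges and the properness of
the colouring show that $p_x$ is well-defined and injective. In particular, a
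path along a given word is determined by its initial vertex and its type.

Let $\Omega=\Omega_0\times\bb Z$, and let $G$ and the $G_i$ act on the coordinate
in $X$. For $x\in\Sigma$, $o\in\Omega_0$ and $m\in\bb Z$, set
$$x(o,m)=\begin{cases}
(p_x(o),0) & \mbox{if } m=0 \mbox{ and } o\in\mathrm{dom}\,p_x,\\
(o,m+1) & \mbox{if } m\geq0 \mbox{ and } o\notin\mathrm{dom}\,p_x,\\
(o,m+1) & \mbox{if } m<0 \mbox{ and } o\notin\mathrm{ran}\,p_x,\\
(o,m) & \mbox{otherwise.}
\end{cases}$$
This is a permutation of $\Omega$ commuting with $G$, so we obtain an action of
$G\times\Gamma$. A point of $\Omega_0\times\{0\}$ follows the partial maps for as
long as they are defined. It then enters the set $\{m>0\}$, which is invariant
under $S$. The points $\omega=(z,0,0)$ and $\omega'=(z',b,0)$ therefore have the
required property.
\end{proof}

\begin{theorem}\label{th_monoid}
For each $\gamma>0$ there exists $L(\gamma)\in\bb N$ with the following property.
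If $(G_i)_{i\in I}$ and $\Sigma$ are arbitrary, and $\phi$ is an integer-valued
continuous coefficient of $S$ of size at most $\gamma$, then
$$\phi=\sum_{k=1}^{L}\pm\chi_{C_k}|_S$$
for some $L\leq L(\gamma)$ and some open cosets $C_1,\dots,C_L$ of $\Gamma$.
\end{theorem}
\begin{proof}
By Lemma \ref{l_dil}, $\phi(s)=(\pi(s)\xi,\eta)$, where $\pi$ is isometric and
strongly continuous on each $G_i$, $\|\xi\|\leq\gamma$ and $\|\eta\|\leq1$. Apply
Section \ref{s_atoms} with $T=S$ and $K=\lceil4\gamma^2\rceil$. Then
$\phi\in\cl F_K$; fix a decomposition $\phi=z^1+\cdots+z^m$.

Let $z$ be an atom with representative $u$. If $h\in G_i$ and
$\|\pi(h)u-u\|<1/2$, then $\|hz-z\|_{\infty}<1$, and so $hz=z$. Hence the
stabilisers are open and, by Proposition \ref{p_graph}, $Z$ is a $G$-graph of
degree at most $d$ for the trivial group $G$. Take a proper colouring with $d^2$
colours, and refine it by adding to the colour of each critical edge its
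multiplicity in (\ref{eq_step}). The product of the multiplicities along a path
then depends only on its type $\kappa$; denote it by $m(\kappa)$.

Let $s$ be the product of a word. We have $\phi(s)=(s\phi)(e)$. Applying
(\ref{eq_step}) once for each letter, we obtain
$$\phi(s)=\sum_{l=1}^m\ \sum_{z'\in Z(e)}\ \sum_{\kappa}
m(\kappa)\,z'(e)\,n(z^l,z',\kappa),$$
where $n(z^l,z',\kappa)$ is the number of paths of type $\kappa$ along the word
from $z^l$ to $z'$. By Proposition \ref{p_graph} (iii), only sequences $\kappa$ of
length at most $d$ are needed. By Lemma \ref{l_perm},
$n(z^l,z',\kappa)=\chi_C(s)$, where $C$ is empty or an open coset, and does not
depend on the word. Finally, $m\leq\ell$, $|Z(e)|\leq d$, there are at most
$d^2(\ell+1)$ colours, $m(\kappa)\leq\ell^d$ and $|z'(e)|\leq K$. Thus the number
of terms and their integer coefficients are bounded in terms of $\gamma$.
\end{proof}

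\begin{theorem}\label{th_idem}
Let $\bG=(G_1,\dots,G_n)$ be a tuple of locally compact groups.

(i) \ If $w\in B_{\eh}(\bG)$ is integer-valued and $\|w\|\leq\gamma$, then
$w=\sum_{k=1}^L\pm\chi_{C_k^{\sharp}}$, where $L\leq L(\gamma)$ and
$C_1,\dots,C_L$ are open cosets of $G_1*\cdots*G_n$.

(ii) The idempotents of $B_{\eh}(\bG)$ are precisely the functions
$\chi_{E^{\sharp}}$, where $E$ belongs to the open coset ring of $G_1*\cdots*G_n$.
\end{theorem}
\begin{proof}
(i) Write $w(\bs)=(W(\bs)\xi,\eta)$ with $\|\xi\|\|\eta\|\leq\gamma$, and let $\pi$
and $j$ be as in Lemma \ref{l_code}. The coefficient $\phi(s)=(\pi(s)\xi,\eta)$ is
integer-valued on the whole of $S$, and $w(\bs)=\phi(j(s_1\cdots s_n))$. Apply
Theorem \ref{th_monoid} and take preimages under $j$.

(ii) If $w$ is an idempotent, let $E$ be the set on which
$\sum_k\pm\chi_{C_k}$ equals $1$. Conversely, if $C=\{s:s\omega=\omega'\}$ is an
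open coset, then
$\chi_{C^{\sharp}}(\bs)=(\pi_1(s_1)\cdots\pi_n(s_n)\delta_{\omega},\delta_{\omega'})$,
where the $\pi_i$ are the permutation representations on $\ell^2(\Omega)$. These
are continuous, so $\chi_{C^{\sharp}}\in B_{\eh}(\bG)$, and the claim follows by
linearity.
\end{proof}

For two variables, the free product can be eliminated from the statement. Call a
subset of $G_1\times G_2$ a \emph{matching of cosets} if it has the form
$\bigcup_{a\in\bb A}(U_1s_a)\times(t_aU_2)$, where $U_i$ is an open subgroup of
$G_i$, the index set $\bb A$ is arbitrary, the cosets $U_1s_a$ are pairwise
distinct, and so are the cosets $t_aU_2$.

\begin{corollary}\label{c_bim}
Let $F\subseteq G_1\times G_2$. Then $\chi_F\in B_{\eh}(G_1,G_2)$ if and only if
$F$ belongs to the Boolean algebra generated by the matchings of cosets. If $G_1$
and $G_2$ are abelian, these functions are precisely the Fourier transforms of
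the idempotent bimeasures on $\widehat G_1\times\widehat G_2$.
\end{corollary}
\begin{proof}
If $C=\{s:s\omega=\omega'\}$, then $C^{\sharp}=\{(s,t):t\omega=s^{-1}\omega'\}$.
This is a matching of cosets, in which $U_1$ is the stabiliser of $\omega'$ and
$U_2$ is that of $\omega$. Conversely, given a matching, glue $G_1/U_1$ to
$G_2/U_2$ by identifying $s_a^{-1}U_1$ with $t_aU_2$, and let each group fix the
points outside its own coset space. With $\omega=U_2$ and $\omega'=U_1$, we
recover the matching. Theorem \ref{th_idem} now gives the first statement. In the
abelian case, Grothendieck's inequality identifies $B_{\eh}(G_1,G_2)$ with the
algebra of Fourier transforms of bimeasures \cite{gs}.
\end{proof}

For example, a $\{0,1\}$-valued array on $\bb Z^2$ has the form
$(U^m\xi,V^n\eta)$, for some unitaries $U$ and $V$, exactly when its support is a
finite Boolean combination of graphs of partial injections of $\bb Z$ and of
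products of two cosets in $\bb Z$.

Taking no groups at all in Theorem \ref{th_monoid}, we obtain the following
statement. For one generator, its qualitative part is Helson's theorem
\cite{helson}.

\begin{corollary}\label{c_semi}
Let $\bb F$ be a free group. If $u\in B(\bb F)$ takes integer values on the monoid
generated by a free basis, and $\|u\|\leq\gamma$, then $u$ agrees on this monoid
with an integer-valued element of $B(\bb F)$ of norm at most $L(\gamma)$.
\end{corollary}

\begin{remark}\label{r_schur}
A Schur multiplier of norm at most $\gamma$ on $X\times Y$ has the form
$\varphi(x,y)=\gamma(b_y,a_x)$, with $a_x$ and $b_y$ in the unit ball of a Hilbert
space $\cl H$ \cite[Chapter 5]{pisier}. Let $\Sigma$ be the disjoint union of $X$
and $Y$. On $\bb C\oplus\cl H\oplus\bb C$, set $\pi(y)(c,h,c')=(0,cb_y,0)$ and
$\pi(x)(c,h,c')=(0,0,(h,a_x))$. The function equal to $\varphi(x,y)$ at $xy$, and
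to zero elsewhere on the free monoid, is then a coefficient of size at most
$\gamma$. A coset of the free group meets $XY$ in a set
$\{xy:y\omega=x^{-1}\omega'\}$, which is a union of rectangles with no common rows
or columns. Such sets are called \emph{blocky}. Theorem \ref{th_monoid} thus
contains the main theorem of \cite{bghjn}, apart from the size of the bound.
\end{remark}

\section{Completely bounded homomorphisms}\label{s_hom}

In this section the groups $G_i$ are discrete. As in \cite{cohen2} and
\cite{is}, we study a homomorphism through the graph of the map that induces it.
This graph lies in the direct product $G\times S$, to which
Theorem \ref{th_monoid} does not apply. The results of Section \ref{s_atoms} do
apply, but $G$ need not act freely on the atoms. We overcome this by following
several paths at once.

\begin{theorem}\label{th_graph}
Let $G$ be a group, $Y\subseteq S$ and $\alpha:Y\to G$ be a map. Suppose that the
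characteristic function $\psi$ of $\{(\alpha(s),s):s\in Y\}$ is a coefficient of
$G\times S$. Then $\alpha$ extends to a piecewise affine map on a set
$E\subseteq\Gamma$ with $E\cap S=Y$.
\end{theorem}
\begin{proof}
We may assume that $Y\neq\emptyset$. By Lemma \ref{l_dil},
$\psi=(\pi(\cdot)\xi,\eta)$ with $\pi$ isometric and $\|\eta\|\leq1$. Apply
Section \ref{s_atoms} to $T=G\times S$, with $K$ so large that $\psi\in\cl F_K$.
We consider only edges labelled by letters of $S$. The group $G$ preserves these
edges, and preserves the critical ones among them. Write $\St(z)$ for the
stabiliser in $G$ of an atom $z$. Fix a decomposition $\psi=z^1+\cdots+z^m$ and let
$Z_0=\{z^1,\dots,z^m\}$. The proof has four steps.

\medskip

{\it Step 1.} There exists $Q\in\bb N$ such that $|\St(z)|\leq Q$ for every vertex
$z$ of every path starting in $Z_0$.

\medskip

Suppose that $\St(z^1)$, say, is infinite. By (R) and Lemma \ref{l_dich}, it
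contains distinct elements $g_0,\dots,g_N$ such that each sequence $(g_iz^l)_i$ is
constant or sparse. The sequence with $l=1$ is constant, so the constant ones add
up to a non-zero function. At a point where this function does not vanish, at
least $N-\ell D\geq2$ of the functions $g_i\psi$ are non-zero. This is impossible,
because $\psi$ is supported on a graph and so its translates by $G$ have disjoint
supports.

If $z\to y$ is an $x$-edge, then $\St(y)$ permutes the $x$-edges entering $y$, so
$|\St(y)|\leq d\,|\St(z)|$. If the edge is non-critical, then $\St(y)=\St(z)$. By
Proposition \ref{p_graph} (iii), we may take $Q=d^d\max_l|\St(z^l)|$.

\medskip

{\it Step 2.} Construction of a $G$-graph.

\medskip

Set $P=d^{d+1}(d+1)Q$. Let $X$ be the set of all $(z_0,\dots,z_P)\in Z^{P+1}$ such
that $|\St(z_0)|\leq Q$ and $\bigcap_l\St(z_l)=\{e\}$. The groups $G$ and $G_i$ act
diagonally on $X$, and the action of $G$ is free. For $x\in\Sigma$, draw an
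$x$-edge
$$(z_0,z_1,\dots,z_P)\to(y_0,\sigma_1y_1,\dots,\sigma_Py_P)$$
between elements of $X$ whenever all $z_l\to y_l$ are $x$-edges, all $\sigma_l$
belong to $\St(y_0)$, and all $\sigma_l$ are trivial in case $z_0\to y_0$ is
non-critical. Call the edge non-critical if it arises from non-critical edges
$z_l\to y_l$ only, and critical otherwise. These notions are $G$-invariant, and
the degrees are at most $d^{P+1}Q^P$.

Consider an $x$-edge with the same initial, or the same terminal, vertex as a
non-critical one. The two edges agree in the zeroth coordinate. Hence all
$\sigma_l$ are trivial, and the edges agree in every coordinate. Thus $X$ is a
$G$-graph. We colour it properly with finitely many colours.

\medskip

{\it Step 3.} The graph of $\alpha$ is covered by finitely many sets of the form
$\{(g,s)\in G\times\Gamma:(g,s)\omega=\omega'\}$, each arising from an action of
$G\times\Gamma$ which is free for $G$.

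\medskip

Fix $s\in Y$ and a word $(x_1,\dots,x_r)$ with product $s$. Put $a=\alpha(s)$ and
$s_t=x_r\cdots x_{t+1}$. Call a path $q=(q_0,\dots,q_r)$ in $Z$ along this word
\emph{accepting} if $q_r(a,e)\neq0$, that is, if $aq_r\in Z(e)$. By
Proposition \ref{p_graph}, there are at most $d^{d+1}$ accepting paths. We will
use two consequences of (\ref{eq_step}):

\smallskip

(a) $x_t\cdots x_1\psi$ is a sum of terminal vertices of paths along
$(x_1,\dots,x_t)$ that start in $Z_0$;

(b) if $z(a,s_t)\neq0$, then some path along $(x_{t+1},\dots,x_r)$ leads from $z$
to an atom that does not vanish at $(a,e)$.

\smallskip

\noindent Since $\psi(a,s)=1$, (b) gives an accepting path $p$ with $p_0\in Z_0$.

Let $0\leq t\leq r$ and $\tau\in\St(p_t)\setminus\{e\}$. The function
$x_t\cdots x_1\psi$ takes the value $1$ at $(a,s_t)$ and the value $0$ at
$(a\tau,s_t)$. Hence one of the terminal vertices $z$ in (a) satisfies
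$z(a,s_t)\neq(\tau z)(a,s_t)$. In particular, $\tau z\neq z$, and
$(\sigma z)(a,s_t)\neq0$ for some $\sigma\in\{e,\tau\}$. Translate the path leading
to $z$ by $\sigma$, and continue it using (b). We obtain an accepting path $q$
with
$$\sigma^{-1}q_0\in Z_0\quad\mbox{and}\quad\tau q_t\neq q_t.$$
Let $t'$ be the largest index in $\{1,\dots,t\}$ for which $p_{t'-1}\to p_{t'}$ is
critical, and let $t'=0$ if there is none. Then
$\sigma\in\St(p_t)=\St(p_{t'})$. Define
$$\tilde q_i=\sigma^{-1}q_i\ \mbox{ if } i<t',\qquad
\tilde q_i=q_i\ \mbox{ if } i\geq t'.$$

The sequence $\tilde q$ is determined by the triple $(q,t',\sigma)$. As $t$ and
$\tau$ vary, at most $d^{d+1}(d+1)Q=P$ such sequences therefore arise. Form a
sequence $\mathbf p=(\mathbf p_0,\dots,\mathbf p_r)$ in $Z^{P+1}$ whose zeroth
coordinate is $p$ and whose other coordinates are these sequences, padded with
copies of $p$. By construction, no non-trivial element of $\St(p_t)$ fixes
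$\mathbf p_t$. Together with Step 1, this shows that $\mathbf p_t\in X$.

Each $\tilde q$ follows edges of $Z$, except that, if $t'\geq1$, the edge
$\sigma^{-1}q_{t'-1}\to\sigma^{-1}q_{t'}$ is followed by a translation by
$\sigma\in\St(p_{t'})$. At that step the edge of $p$ is critical, and in
particular $x_{t'}\in\Sigma$. Hence $\mathbf p$ is a path in $X$, and it has at
most $(P+1)d$ critical edges. The coordinates of $\mathbf p_0$ lie in the finite
set $\bigcup_{z\in Z_0}\St(z)Z_0$, and those of $a\mathbf p_r$ lie in the finite
set $Z(e)$.

It follows that, as $s$ ranges over $Y$, there are only finitely many
possibilities for $\mathbf p_0$, for $a\mathbf p_r$ and for the type of
$\mathbf p$. Apply Lemma \ref{l_perm} to each of them. Then
$(a,s)\omega=\omega'$ for one of the finitely many resulting actions, as claimed.

\medskip

{\it Step 4.} Conclusion.

\medskip

Consider one of the non-empty sets in Step 3. As $G$ acts freely, it is the graph
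of an affine map $\beta:C\to G$. Let $O\subseteq\Omega$ be a set of
representatives of the $G$-orbits. For $s\in\Gamma$ and $o\in O$, there are unique
$c(s,o)\in G$ and $s*o\in O$ with $(c(s,o),s)o=s*o$. This defines an action of
$\Gamma$ on $O$, and $c(ss',o)=c(s,s'*o)c(s',o)$. Writing $\omega=g_0o_0$ and
$\omega'=g_1o_1$ with $o_0,o_1\in O$, we have
\begin{equation}\label{eq_beta}
C=\{s:s*o_0=o_1\},\qquad\beta(s)=g_1c(s,o_0)g_0^{-1}.
\end{equation}
The formula
$\rho(s)(\delta_o\otimes h)=\delta_{s*o}\otimes\pi(c(s,o),s)h$ defines an
isometric representation of $S$ on $\ell^2(O)\otimes\cl H$. Its coefficient
$$s\mapsto\big(\rho(s)(\delta_{o_0}\otimes\pi(g_0^{-1},e)\xi),\
\delta_{o_1}\otimes\pi(g_1^{-1},e)\eta\big)$$
equals $\psi(\beta(s),s)$ on $C\cap S$ and vanishes elsewhere. It is thus the
characteristic function of $Y_{\beta}=\{s\in Y\cap C:\alpha(s)=\beta(s)\}$.

By Theorem \ref{th_monoid}, $Y_{\beta}=E_{\beta}\cap S$ for some $E_{\beta}$ in
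the coset ring of $\Gamma$, and we may assume that $E_{\beta}\subseteq C$. By
Step 3, the finitely many sets $Y_{\beta}$ cover $Y$. Enumerate the sets
$E_{\beta}$, and remove from each of them its predecessors. The map equal to
$\beta$ on what remains of $E_{\beta}$ is the required extension.
\end{proof}

\begin{theorem}\label{th_hom}
Let $G$ be an amenable locally compact group, $\bG=(G_1,\dots,G_n)$ be a tuple of
discrete groups, and $\Phi$ be a map from $A(G)$ to the functions on
$G_1\times\cdots\times G_n$. The following are equivalent:

(i) \ $\Phi$ is a completely bounded homomorphism into $B_{\eh}(\bG)$;

(ii) there exist $E\subseteq G_1*\cdots*G_n$ and a piecewise affine map
$\alpha:E\to G$ such that, for all $u\in A(G)$,
$$\Phi(u)(\bs)=\begin{cases}u(\alpha(s_1\cdots s_n)) & \mbox{if }\bs\in E^{\sharp},\\
0&\mbox{otherwise.}\end{cases}$$
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i) By \cite{is}, composition with a piecewise affine map,
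extended by zero, is a completely bounded homomorphism from $A(G)$ into
$B(\Gamma_{\bG})$. The map $\Phi$ is obtained by following it with the adjoint of
the completely contractive multiplication map
$C^*_{\hh}(\bG)\to C^*(\Gamma_{\bG})$.

(i)$\Rightarrow$(ii) The restriction $\Psi$ of $\Phi^*$ to $C^*_{\hh}(\bG)$ is a
completely bounded map into $\vn(G)$. Write it as in (\ref{eq_cs}). The operator
$V_0W(\bs)V_n$ is the multiplicative functional $u\mapsto\Phi(u)(\bs)$ on $A(G)$,
so it is either zero or $\lambda_g$ for some $g\in G$. Let $\pi$ and $j$ be as in
Lemma \ref{l_code}. Regard $V_n$ as a map into, and $V_0$ as a map on,
$\cl H=\cl H_1\oplus\cdots\oplus\cl H_n$. Then there exist $Y\subseteq S$ and
$\alpha':Y\to G$ such that $V_0\pi(s)V_n$ equals $\lambda_{\alpha'(s)}$ for
$s\in Y$, and vanishes for $s\in S\setminus Y$.

A weak* cluster point of a bounded approximate diagonal of $A(G)$, extended by
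the Hahn--Banach theorem, is a bounded functional $\nu$ on
$\cl B(L^2(G)\otimes L^2(G))$ such that $\nu(\lambda_g\otimes\lambda_{g'})$ equals
$1$ if $g=g'$, and $0$ otherwise. The bounded functional
$$b\mapsto\nu\big((I\otimes V_0)\,b\,(I\otimes V_n)\big)$$
on the C*-algebra $\cl B(L^2(G)\otimes\cl H)$ is a matrix coefficient of a unital
*-representation. Its value at $\lambda_g\otimes\pi(s)$ is $1$ if $s\in Y$ and
$g=\alpha'(s)$, and is $0$ otherwise. Thus Theorem \ref{th_graph} applies to
$\alpha'$. The composition of the resulting extension with $j$ is the required
map $\alpha$.
\end{proof}

The homomorphism used in \cite{att} corresponds to the map $G*G\to G$ that is the
identity on both factors. If $G$ is abelian, then $A(G)$ is a maximal operator
space, and so all bounded maps on it are completely bounded. In this case,
Theorem \ref{th_hom} describes every bounded homomorphism from
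$L^1(\widehat G)$ into the bimeasure algebra of a pair of compact abelian groups.

Our next result is an analogue for Schur multipliers of the theorem of
A. Beurling and H. Helson \cite{bh}.

\begin{corollary}\label{c_bh}
Let $X$ and $Y$ be sets and $\varphi:X\times Y\to\bb T$ be a function. The
following are equivalent:

(i) \ the powers $\varphi^k$, $k\in\bb N$, are uniformly bounded Schur
multipliers;

(ii) $X\times Y$ has a finite partition into Boolean combinations of blocky sets,
on each of which $\varphi(x,y)=a(x)b(y)$ for some unimodular functions $a$ and
$b$.
\end{corollary}
\begin{proof}
(ii)$\Rightarrow$(i) holds because the characteristic functions of the pieces are
Schur multipliers, and $a^k\otimes b^k$ has norm one.

(i)$\Rightarrow$(ii) Regard $\varphi^k$ as a coefficient of the free monoid $S$,
as in Remark \ref{r_schur}. The functions $(g,s)\mapsto g^{-k}\varphi^k(s)$ are
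coefficients of $\bb T\times S$ of uniformly bounded size. Their Ces\`aro means
converge pointwise to the characteristic function of the graph of the map
$xy\mapsto\varphi(x,y)$. Taking direct sums and an ultraproduct of the
representations, we see that this limit is a coefficient. By the proof of
Theorem \ref{th_graph} and Remark \ref{r_schur}, there is a partition of the
required kind, on each piece of which $\varphi(x,y)=\beta(xy)$ for some $\beta$ as
in (\ref{eq_beta}). For $xy\in C$ we have $y*o_0=x^{-1}*o_1$, and hence
$\beta(xy)=g_1c(x,x^{-1}*o_1)\cdot c(y,o_0)g_0^{-1}$.
\end{proof}

\section{Multipliers, ideals and $\vn(G)'$-bimodule maps}\label{s_ideals}

Let $G$ be a locally compact group. We need the following facts from
\cite[Sections 2 and 3]{att}. The algebra $\ahg$ is regular and semisimple, with
spectrum $G\times G$, and $A(G\times G)$ embeds in it completely contractively.
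Its dual $\ev=\vn(G)\otimes_{\eh}\vn(G)$ is completely isometric to the space of
completely bounded weak* continuous $\vn(G)'$-bimodule maps on $\cl B(L^2(G))$.
The dual action $R_w(u)=w\cdot u$ makes $\ev$ a completely contractive module
over the algebra $M^{\cb}\ahg$ of completely bounded multipliers. For $p=(s,t)$,
the element $\lambda_p=\lambda_s\otimes\lambda_t$ is the evaluation at $p$, and
$w\cdot\lambda_p=w(p)\lambda_p$.

\begin{proposition}\label{p_mult}
(i) \ \ $B(G)\otimes_{\hh}B(G)\subseteq M^{\cb}\ahg$ contractively.

(ii) \ If $C$ is an open coset of $G*G$, then $\chi_{C^{\sharp}}$ is a completely
contractive multiplier of $\ahg$.

(iii) If $G$ is amenable, every multiplier $w$ of $\ahg$ belongs to
$B_{\eh}(G,G)$, with norm at most its multiplier norm.
\end{proposition}
\begin{proof}
(i) Let $w=\sum_kb_k\otimes c_k$ be a finite sum, and let
$v=[u_{i,j}]\odot[v_{j,l}]$ be a matrix over $A(G)\odot A(G)$. Then
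$wv=[u_{i,j}b_k]_{i,(j,k)}\odot[v_{j,l}c_k]_{(j,k),l}$. Since $B(G)$ is a
completely contractive algebra containing $A(G)$ as an ideal, the norms of the
two factors are at most $\|[u_{i,j}]\|$ times the norm of the row $(b_k)$, and
$\|[v_{j,l}]\|$ times the norm of the column $(c_k)$, respectively. The claim
follows by taking infima and using density.

(ii) Let $C=\{s:s\omega=\omega'\}$. For $o\in\Omega$, let $b_o$ and $c_o$ be the
characteristic functions of $\{s:so=\omega'\}$ and $\{t:t\omega=o\}$ in the first
and the second copy of $G$, respectively. Then
$\chi_{C^{\sharp}}=\sum_{o}b_o\otimes c_o$. The $b_o$ form a row, and the $c_o$ a
column, of the matrix of a unitary representation. By (i), all finite partial
sums are completely contractive multipliers. On a compact set, only finitely many
$c_o$ are non-zero. It remains to note that compactly supported functions are
dense in $\ahg$.

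(iii) Let $(u_{\iota})$ be a contractive approximate identity of $A(G)$. The
functions $w(u_{\iota}\otimes u_{\iota})$ are bounded in $\ahg$, and hence in
$B_{\eh}(G,G)$, by the multiplier norm of $w$. They converge to $w$ uniformly on
compact sets, so $w$ is their weak* limit in $B_{\eh}(G,G)$.
\end{proof}

\begin{theorem}\label{th_mult}
Let $G$ be an amenable locally compact group and $F\subseteq G\times G$. The
following are equivalent:

(i) \ \ $\chi_F$ is a multiplier of $\ahg$;

(ii) \ $\chi_F$ is a completely bounded multiplier of $\ahg$;

(iii) $F=E^{\sharp}$ for some $E$ in the open coset ring of $G*G$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{th_idem} with parts (ii) and (iii) of
Proposition \ref{p_mult}.
\end{proof}

\begin{remark}
Amenability cannot be omitted. The characteristic function $\chi$ of an infinite
free basis of a free group $G$ is a completely bounded multiplier of $A(G)$ that
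does not belong to $B(G)$ \cite[Chapters 2 and 6]{pisier}. Hence $\chi\otimes1$
satisfies (ii), but not (iii).

Proposition \ref{p_mult} (i) answers the first part of
\cite[Question 3.7]{att} affirmatively. The second part asks whether
$M^{\cb}A(G)\odot M^{\cb}A(G)$ is dense in $M^{\cb}\ahg$. This fails for every
infinite discrete group. Indeed, the antidiagonal equals $C^{\sharp}$, where $C$
is the kernel of the canonical map $G*G\to G$. Distinct rows of
$\chi_{C^{\sharp}}$ are at uniform distance $1$, whereas the rows of a finite sum
of bounded elementary tensors form a totally bounded set.
\end{remark}

The weak* closed $\ahg$-submodules of $\ev$ are the annihilators $J^{\perp}$ of
the closed ideals $J$ of $\ahg$. Our last result is a bivariate counterpart of
theorems on ideals of $A(G)$ from \cite{fkls} and \cite{wood}; the averaging
argument in its proof is the standard one used in that setting. We write $G_d$
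for the group $G$ with the discrete topology.

\begin{theorem}\label{th_ideals}
Let $G$ be an amenable locally compact group, and $J$ be a closed ideal of $\ahg$
with null set $F\subseteq G\times G$. Consider the following conditions:

(i) \ \ $J$ has a bounded approximate identity;

(ii) \ there is a completely bounded projection from $\ev$ onto $J^{\perp}$;

(iii) $F=E^{\sharp}$ for some $E$ in the coset ring of $G_d*G_d$.

\noindent Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $G$ is discrete, the
three conditions are equivalent.
\end{theorem}
\begin{proof}
Fix a contractive approximate identity $(u_{\iota})$ of $A(G)$ consisting of
compactly supported functions.

(i)$\Rightarrow$(ii) If $(e_{\iota})$ is a bounded approximate identity of $J$,
then any point-weak* cluster point of the maps $\mathrm{id}-R_{e_{\iota}}$ is a
completely bounded projection onto $J^{\perp}$.

(ii)$\Rightarrow$(iii) Let $P$ be the projection, and let $(d_{\iota})$ be a
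bounded approximate diagonal of $\cl A=A(G\times G)$. The assignment
$a\otimes b\mapsto R_aPR_b$ extends to a bounded map from $\cl A\hat\otimes\cl A$
into $CB(\ev)$. Let $P_{\iota}$ be the image of $d_{\iota}$. For $p\in G\times G$,
$$P_{\iota}(\lambda_p)=d_{\iota}(\cdot,p)\cdot P(\lambda_p).$$
If $p\in F$, then $\lambda_p\in J^{\perp}$, and so
$P_{\iota}(\lambda_p)=d_{\iota}(p,p)\lambda_p\to\lambda_p$. If $p\notin F$, choose
$c\in\cl A$ with $c(p)=1$ and with compact support disjoint from $F$. By
regularity, $c\in J$, and hence $c\cdot P(\lambda_p)=0$. Since
$\|c\,d_{\iota}(\cdot,p)-d_{\iota}(\cdot,p)\|_{\cl A}\to0$, it follows that
$P_{\iota}(\lambda_p)\to0$ in norm.

Let $\varepsilon\in\ev^*$ be a weak* cluster point of
$(u_{\iota}\otimes u_{\iota})$; then $\varepsilon(\lambda_p)=1$ for all $p$.
Composing $\varepsilon\circ P_{\iota}$ with the canonical contraction
$C^*(G_d)\otimes_{\hh}C^*(G_d)\to\ev$, we obtain a bounded net in
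$B_{\eh}(G_d,G_d)$ that converges pointwise to $\chi_F$. Thus
$\chi_F\in B_{\eh}(G_d,G_d)$, and Theorem \ref{th_idem} gives (iii).

Finally, suppose that $G$ is discrete and that (iii) holds. By
Theorem \ref{th_mult}, the net $e_{\iota}=(1-\chi_F)(u_{\iota}\otimes u_{\iota})$
is bounded in $\ahg$. Its elements have finite supports disjoint from $F$, and so
they lie in $J$. For $v\in J$, we have
$e_{\iota}v=(u_{\iota}\otimes u_{\iota})v\to v$, which proves (i).
\end{proof}

\end{document}
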